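\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks, linkcolor={blue}, citecolor={red}]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand\1{{\mathds 1}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\bk{{\mathbf k}}
\def\bH{{\mathbf H}}
\def\rd{{\mathrm d}}
\def\re{{\mathrm e}}
\def\ri{{\mathrm i}}
\def\bulk{{\rm bulk}}
\def\ess{{\rm ess}}
\def\vac{{\rm vac}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
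\DeclareMathOperator{\dist}{dist}

\title[Interacting systems cut at an irrational angle]{Interacting periodic systems cut at an irrational angle are gapless}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A periodic system of interacting fermions on $\Z^2$, with conserved particle number, is cut by a soft wall of irrational slope. If the bulk is a short-range entangled insulator of nonzero density, we show that zero lies in the essential excitation spectrum of every ground state, whatever the strength of the interaction and the structure of the edge. If the bulk ground state is unique and the edge is not infinitely degenerate, the excitation spectrum is $[0,\infty)$. For ribbons of width $W$ the gap is $O(W^{-1/2})$, with no assumption on the phase of the bulk.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the excitations of a two-dimensional crystal of interacting fermions which ends along a straight line. Let $\cA$ be the CAR algebra over $\Z^2$, with $\nu$ modes per site. We write $N_x$ for the number of particles at $x$, and $\tau_x$ for the translation by $x$. Our Hamiltonians are the formal sums
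\begin{equation} \label{eq:H}
    H[\theta,t] := \sum_{x \in \Z^2} \tau_x \big( h(s(x) + t) \big), \qquad s(x) := x_1 - x_2 \tan\theta .
\end{equation}
Here $t \in \R$ is the position of the cut and $\theta$ is its angle. Up to exchanging the axes, $|\theta| \le \pi/4$. Throughout, $h(s)$ is self-adjoint, is supported in a fixed finite box, and conserves the number of particles. The map $s \mapsto h(s)$ is $C^2$, and equals a constant $h_\pm$ near $\pm\infty$. Far from the cut, one therefore sees the periodic Hamiltonians $H_\pm := \sum_x \tau_x(h_\pm)$. Nothing is assumed to be small.

The main example is a periodic Hamiltonian $H_\bulk = \sum_x \tau_x(h_\bulk)$, chemical potential included, with a {\em soft wall}:
\begin{equation} \label{eq:wall}
    h(s) = h_\bulk + w(s) N_0, \qquad w = 0 \ \text{on } \R_+, \qquad w = w_\infty \ \text{near } -\infty .
\end{equation}
For large $w_\infty$, the left side is empty. The form~\eqref{eq:H} also allows arbitrary changes of the hoppings and of the interactions near the edge.

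A state $\omega$ is a {\em ground state} of $H$ if $\omega(A^*[H,A]) \ge 0$ for all local $A$. Its excitation spectrum is the spectrum of the operator $H_\omega \ge 0$ defined in the GNS representation $(\cH, \pi, \Omega)$ by $H_\omega \pi(A) \Omega = \pi([H,A])\Omega$. We say that $\omega$ {\em connects} $\omega_-$ to $\omega_+$ if
\[
    \omega(\tau_x A) \to \omega_\pm(A) \quad \text{as } s(x) \to \pm\infty, \quad \text{for all } A \in \cA.
\]
The states $\omega_\pm$ are then translation invariant, with densities $\rho_\pm := \omega_\pm(N_0)$. If $H_\pm$ have unique ground states, then every ground state of $H[\theta,t]$ connects them, by compactness. A state is {\em short-range entangled} if it is obtained from a product state by a quasi-local evolution of finite duration (Section~\ref{ssec:locality}). Finally, we call the family $H[\theta,\cdot]$ {\em infinitely degenerate} if, for every $t$, there is a pure ground state $\psi$ for which $0$ is an isolated eigenvalue of $H_\psi$ of infinite multiplicity. This is ruled out if the ground state is unique for a single value of $t$.

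\begin{theorem} \label{th:main}
    Let $\tan\theta \notin \Q$ and $t \in \R$. Let $\omega$ be a ground state of $H[\theta,t]$ which connects two short-range entangled states $\omega_\pm$ with $\rho_- \neq \rho_+$. Then
    \[
        0 \in \sigma_\ess(H_\omega).
    \]
    If moreover $\omega_\pm$ are the only ground states of $H_\pm$, and $H[\theta,\cdot]$ is not infinitely degenerate, then $\sigma(H_\omega) = [0,\infty)$.
\end{theorem}

So no interaction of the form~\eqref{eq:H} can produce a gapped irrational edge between such an insulator and the vacuum, even if the edge reconstructs or breaks a symmetry. Our second result makes no assumption on the phase of the bulk, which may for instance be topologically ordered, or break the translation symmetry. It concerns the {\em ribbon} of width $W$, defined by
\begin{equation} \label{eq:ribbon}
    h(s) = h_\bulk + \big( w(s) + w(W - s) \big) N_0 .
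\end{equation}

\begin{theorem} \label{th:ribbon}
    Assume that the vacuum is not a ground state of $H_\bulk$, and that $w_\infty$ is large enough. There are $C, W_0$, depending only on $h_\bulk$ and $w$, such that for $W \ge W_0$, $\tan\theta \notin \Q$ and $t \in \R$, every ground state $\omega$ of the ribbon satisfies
    \[
        \inf \sigma_\ess(H_\omega) \le C W^{-1/2}.
    \]
    Unless the ribbon is infinitely degenerate, $\sigma(H_\omega)$ meets every closed interval of length $CW^{-1/2}$ in $[0,\infty)$.
\end{theorem}

For one particle, Gontier~\cite{Gontier} proved that an irrational Dirichlet cut fills all the gaps of a periodic Schrödinger operator, after the work of Hempel and Kohlmann on small angles~\cite{HK}. On a lattice, the counterpart of the Dirichlet cut is the soft wall, studied by Gómez Araya, Gontier and Van Den Bosch~\cite{GGV}. See also~\cite{AW} for irrational line defects in honeycomb media. These works rely on Bloch theory and on one-body spectral theory. As far as we know, no such result was available with interactions, even weak ones. Our theorems are of the type of the Lieb--Schultz--Mattis theorem~\cite{LSM, Hastings04, Tasaki}, but they apply at integer filling, where that theorem gives no constraint.

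The proof in~\cite{Gontier} counts the eigenvalues which cross a gap when the cut moves. The many-body version of this spectral flow is the Thouless pump~\cite{Thouless, BBDF}; related invariants of quasicrystals are discussed in~\cite{EHPG}. A pump requires a family of gapped states which is regular in $t$, and this is the main difficulty. At an irrational angle, the translates of one gapped state do provide gapped states for all $t$, but they might jump at a dense set of values of $t$, as they do for a sharp cut. We therefore compare a state directly with one of its translates. We show that two gapped states which agree near two rows can be exchanged between these rows, and we compute the energy of this exchange (Section~\ref{sec:line}). We then derive a sum rule which bounds the gap (Section~\ref{sec:application}).

\begin{remark}
    The assumptions on the angle, on the softness of the cut and on the particle number cannot be dropped. Take $\nu = 1$ and $h(s) = m(s)N_0$, where $m$ goes from $1$ to $-1$ and vanishes only at $0$. If $\tan\theta \in \Q$ and $t \notin s(\Z^2)$, the ground state is unique and gapped. If $m$ jumps from $1$ to $-1$, this is so for all angles. It is also so for $\nu = 2$ and $h(s) = -|u(s)\ket\bra u(s)|$, where $u(s)$ rotates smoothly from the empty to the doubly occupied site.
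\end{remark}

\begin{remark} \label{rem:chern}
    In Theorem~\ref{th:main}, it is enough that $\omega_\pm$ be even and that $\omega_\pm \otimes \overline{\omega_\pm}$ be short-range entangled, where the bar denotes complex conjugation. This covers all band insulators, since the Chern numbers of the two factors cancel, and their weakly interacting perturbations~\cite{DS, NSY}. We do not know whether Theorem~\ref{th:main} holds for a topologically ordered bulk, or whether the non-degeneracy condition is needed.
\end{remark}

\section{Background}

\subsection{Locality} \label{ssec:locality}

We use the sup norm on $\Z^2$, with balls $B(x,r)$. The elements $h(s)$ are supported in $B_0 := B(0,r_0)$. For $Z \subset \Z^2$, we denote by $\cA_Z$ the algebra of $Z$, and by $\| \cdot \|_Z$ the norm of a functional restricted to $\cA_Z$. For finite $Z$, we set $N_Z := \sum_{x \in Z} N_x$. Since the vacuum $\omega_\vac$ is pure on $\cA_Z$,
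\begin{equation} \label{eq:vac}
    \| \omega - \omega_\vac \|_Z \le 2\, \omega(N_Z)^{1/2}.
\end{equation}

We write $O(r^{-\infty})$ for a quantity bounded by $C_m (1+r)^{-m}$ for all $m$. A {\em decay function} is a positive non-increasing $F(r) = O(r^{-\infty})$. An even element $A$ is {\em $F$-localized at $x$} if $\|A\| \le F(0)$ and if, for all $r$, it lies within $F(r)$ of an even element of $\cA_{B(x,r)}$. These elements form a norm compact set. An {\em $F$-interaction} is a family $k = (k_x)_{x \in \Z^2}$, with $k_x$ self-adjoint and $F$-localized at $x$. We identify it with the Hamiltonian $\sum_x k_x$. We use the following standard consequences of the Lieb--Robinson bounds~\cite{NSY, NSY2}.
\begin{itemize}
    \item An $F$-interaction generates a dynamics on $\cA$, and the local elements are a core for its generator.
    \item Let $\alpha$ be the time-one map of a time-dependent $F$-interaction, or its inverse. For even $A \in \cA_Z$, the element $\alpha(A)$ lies within $|Z| \|A\| O(r^{-\infty})$ of an even element supported in the $r$-neighbourhood of $Z$, which depends only on $A$ and on the terms of the interaction indexed by this neighbourhood.
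    \item If $H$ has finite range and $f$ is a Schwartz function, the same approximation holds for the map
    \begin{equation} \label{eq:filter}
        A \mapsto A^f := \int_\R f(u)\, \re^{\ri u H} A \re^{-\ri u H} \rd u .
    \end{equation}
\end{itemize}
In particular, these maps preserve localization, up to a change of decay function.

A state is {\em short-range entangled} if its composition with such a time-one map is a product of even pure one-site states. On-site even unitaries and particle-hole transformations map this product to the vacuum. Including them in $\alpha$, we can write $\omega \circ \alpha = \omega_\vac$.

\subsection{Gapped ground states}

We omit $\pi$ when the representation is clear. For any ground state, $\re^{\ri u H_\omega} \in \pi(\cA)''$, see~\cite[Proposition 5.3.19]{BR}. For $\gamma > 0$, we say that $\omega$ is {\em $\gamma$-gapped} if it is even and
\begin{equation} \label{eq:gap}
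    \omega(A^*[H,A]) \ge \gamma \big( \omega(A^*A) - |\omega(A)|^2 \big) \quad \text{for all local } A,
\end{equation}
that is, $H_\omega \ge \gamma(1 - |\Omega\ket\bra\Omega|)$. These are the locally unique gapped ground states of~\cite{Tasaki}. Condition~\eqref{eq:gap} passes to weak-$*$ limits. It implies $|\Omega\ket\bra\Omega| \in \pi(\cA)''$, so $\omega$ is pure. In an irreducible representation, the dynamics determines the Hamiltonian up to a constant. Hence two distinct gapped states of the same dynamics are inequivalent, and their norm distance is $2$. For local self-adjoint $A$, Eqn.~\eqref{eq:gap} reads
\begin{equation} \label{eq:variance}
    \Var_\omega(A) := \omega(A^2) - \omega(A)^2 \le \frac{1}{2\gamma}\, \omega\big( [A,[H,A]] \big).
\end{equation}

Fix a real Schwartz function $f$ with $\int f = 1$, whose Fourier transform is supported in $(-\gamma,\gamma)$. If $\omega$ is $\gamma$-gapped, then
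\begin{equation} \label{eq:eigen}
    A^f \Omega = \omega(A) \Omega .
\end{equation}
Let $H = \sum_x h_x$ have finite range. As observed in~\cite{Hastings04} and~\cite[Appendix D]{Kitaev}, the interaction $h_x^f - \omega(h_x)$ generates the same dynamics as $H$, because the generator commutes with the dynamics, and each of its terms annihilates $\Omega$.

\subsection{Translations along the cut}

From now on $\tan\theta \notin \Q$, so that $s(\Z^2)$ is dense, and we write $H(t) := H[\theta,t]$. We have
\[
    [H(t), \tau_z A] = \tau_z \big( [H(t + s(z)), A] \big).
\]
So if $\omega$ is a ground state of $H(t)$, then $\omega \circ \tau_z$ is a ground state of $H(t+s(z))$, with the same spectrum.

Let $|z_n| \to \infty$. In a given GNS representation, and along a subsequence, $\tau_{z_n}A$ has a weak limit $A_\infty$ for all $A$. If $A$ is even, $A_\infty$ lies in the center of $\pi(\cA)''$. If $A$ is odd and self-adjoint, $A_\infty$ anticommutes with all the $\tau_{z_n}A$, hence with itself, and $A_\infty = 0$. We draw two consequences.

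\begin{lemma} \label{lem:reduction}
    Let $\omega$ be a ground state of $H(t)$ connecting two pure states $\omega_\pm$, and let $0 < \gamma < \inf\sigma_\ess(H_\omega)$. Then $H(0)$ has a $\gamma$-gapped ground state connecting $\omega_-$ to $\omega_+$.
\end{lemma}

\begin{proof}
    The projection $P := \1(H_\omega < \gamma)$ has finite rank. The center commutes with $P$ and has $\Omega$ as a separating vector, so it is finite dimensional. Let $Q$ be a minimal central projection, and let $\omega'$ be the state of $\Omega' := Q\Omega/\|Q\Omega\| \in \ker H_\omega$. Since $\omega' \le C\omega$ and $\omega_\pm$ are pure, $\omega'$ also connects $\omega_-$ to $\omega_+$.

    Choose $z_n$ as above, with $t + s(z_n) \to 0$. The state $\psi := \lim \omega' \circ \tau_{z_n}$ is even, it connects $\omega_-$ to $\omega_+$, and $A_\infty \Omega' = \psi(A)\Omega'$. As $P$ is compact, $\|P (\tau_{z_n}A) \Omega'\| \to |\psi(A)|$. We evaluate $H_\omega \ge \gamma(1-P)$ on $(\tau_{z_n}A)\Omega'$, and obtain~\eqref{eq:gap} for $\psi$ in the limit.
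\end{proof}

\begin{lemma} \label{lem:semigroup}
    Let $\omega$ be a ground state of $H(t)$, and let $t' \in \R$. There is a pure ground state $\psi$ of $H(t')$ such that $\sigma(H_\psi)$ is closed under addition and contained in $\sigma(H_\omega)$.
\end{lemma}

\begin{proof}
    For a closed set $\Sigma$, let $\cG_\Sigma$ be the set of ground states $\psi$ of $H(t')$ with $\sigma(H_\psi) \subset \Sigma$. This inclusion means that, for all $E \in \R$ and all local $A$,
    \[
        \psi(R^*R) \ge \dist(E,\Sigma)^2\, \psi(A^*A), \qquad R := [H(t'),A] - EA .
    \]
    So $\cG_\Sigma$ is compact and convex. It is a face of the state space: if $\psi' \le C\psi$, then $\psi'$ is a ground state and $H_{\psi'}$ is a direct summand of $H_\psi$. For $\Sigma = \sigma(H_\omega)$, it contains the limit points of $\omega\circ\tau_z$ as $t + s(z) \to t'$. By compactness and Zorn's lemma, there is a minimal closed $\Sigma \subset \sigma(H_\omega)$ with $\cG_\Sigma \neq \emptyset$. All states in $\cG_\Sigma$ have spectrum $\Sigma$. Let $\psi$ be an extreme point of $\cG_\Sigma$, hence a pure state.

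    Take $|z_n| \to \infty$ with $s(z_n) \to 0$ and $\psi\circ\tau_{z_n} \to \psi' \in \cG_\Sigma$. In the representation of $\psi$, we have $\tau_{z_n}A \to \psi'(A) 1$ weakly. Let $E,E' \in \Sigma$ and $\eta > 0$. Choose local $A,A'$ with $\psi(A^*A) = \psi'(A'^*A') = 1$, whose remainders at the energies $E,E'$ satisfy $\psi(R^*R), \psi'(R'^*R') \le \eta^2$. The vector $\Psi_n := (\tau_{z_n}A')A\Omega$ has norm $1 + o(1)$, and
    \[
        (H_\psi - E - E')\Psi_n = (\tau_{z_n}R')A\Omega + (\tau_{z_n}A')R\Omega + o(1)
    \]
    has norm at most $2\eta + o(1)$. Hence $E + E' \in \Sigma$.
\end{proof}

\section{Gapped states concentrated near a line} \label{sec:line}

This section uses neither periodicity nor the conservation of particles. We fix $\gamma > 0$ and a decay function $F$. Let $\cC$ be the set of pairs $(k,\omega)$, where $k$ is an $F$-interaction, $\omega$ is a $\gamma$-gapped ground state of $k$, and
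\begin{equation} \label{eq:class}
    \omega(k_x^2) = 0, \qquad \omega(N_x) \le F(|x_1|) \qquad \text{for all } x \in \Z^2.
\end{equation}
This set is compact for the norm convergence of each $k_x$ and the weak-$*$ convergence of $\omega$. It is invariant under vertical translations and reflections.

Our starting point is a version of the one-dimensional area law~\cite{Hastings07, AKLV}. Here the interaction across a horizontal line is unbounded, and the known statements do not apply directly. We give the proof in Appendix~\ref{app:area}.

\begin{lemma} \label{lem:purity}
    Let $(k,\omega) \in \cC$, and let $\varrho_L$ be the density matrix of $\omega$ on $[-L,L] \times [0,L]$. Then $\liminf_{L \to \infty} \Tr \varrho_L^2 > 0$.
\end{lemma}

\subsection{Exchanging two copies}

Let $\cA^{(2)}$ be the CAR algebra with $2\nu$ modes per site. It is generated by two copies $A \mapsto A^{[1]}$ and $A \mapsto A^{[2]}$ of $\cA$. Two even states have a product $\omega\otimes\omega'$ on $\cA^{(2)}$. If both are $\gamma$-gapped, so is their product, whose GNS Hamiltonian is $\bH := H_\omega \otimes 1 + 1 \otimes H_{\omega'}$.

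For $Z \subset \Z^2$, let $\beta_Z$ be the automorphism which acts by
\[
    c^{[1]} \mapsto c^{[2]}, \qquad c^{[2]} \mapsto - c^{[1]}
\]
on the annihilation operators of $Z$, and fixes the others. It preserves supports and the vacuum, and it exchanges $A^{[1]}$ and $A^{[2]}$ for even $A \in \cA_Z$. If $Z$ is finite, then $\beta_Z(A) = S_Z^* A S_Z$, with $S_Z$ an even unitary fixing the vacuum vector. On vectors of definite parities, $S_Z(u \otimes v) = \pm v \otimes u$, with the sign $+$ if the parities agree. So, if $\varrho$ is the density matrix of an even state $\omega$ on $Z$,
\begin{equation} \label{eq:swap}
    (\omega\otimes\omega)(S_Z) = \Tr \varrho^2 .
\end{equation}

Exchanging the copies on a half-plane creates a defect. We show that a local unitary removes almost all of its energy. The first step below is a form of the split property, which Matsui derived from the area law for chains~\cite{Matsui}. We set $\bk_x := k_x^{[1]} + k_x^{[2]}$.

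\begin{lemma} \label{lem:repair}
    Let $(k,\omega) \in \cC$, let $Z$ be $\{x_2 \ge 0\}$ or $\{x_2 < 0\}$, and let $\eta > 0$. There is a local even unitary $U \in \cA^{(2)}$ such that
    \begin{equation} \label{eq:repair}
        \sum_{x \in \Z^2} (\omega\otimes\omega) \big( \beta_Z(U^* \bk_x U) \big) \le \eta,
    \end{equation}
    and the sum converges absolutely.
\end{lemma}

\begin{proof}
    By reflection, we may take $Z = \{x_2 \ge 0\}$. We work in the irreducible representation of $\varphi := \omega\otimes\omega$, with cyclic vector $\Omega$.

    \medskip
    {\bf Step 1. The defect is a vector.} By~\eqref{eq:swap} and Lemma~\ref{lem:purity}, the unitaries $S_{[-L,L]\times[0,L]}$ have a nonzero weak limit point $S$. It commutes with the parity, and $AS = S\beta_Z(A)$ for all $A$. By irreducibility, $S^*S$ is a positive constant. So the even unit vector $\Phi := S\Omega/\|S\Omega\|$ represents the state $\varphi\circ\beta_Z$.

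    \medskip
    {\bf Step 2. Its energy.} For a local even unitary $U$, we claim that
    \[
        \| \bk_x U \Phi \|^2 = \varphi\big( \beta_Z(U^*\bk_x^2 U) \big) = O(|x|^{-\infty}).
    \]
    Approximate $k_x$ in $B(x,|x|/2)$. For large $x$, this ball does not meet the support of $U$. If $|x_2| \ge |x_1|$, it lies in $Z$ or in its complement, and $\beta_Z$ fixes the approximation of $\bk_x$. Otherwise, by~\eqref{eq:vac} and~\eqref{eq:class}, $\varphi$ is $O(|x|^{-\infty})$-close on this ball to the vacuum, which is $\beta_Z$-invariant. In both cases, the claim follows from $\varphi(\bk_x^2) = 0$.

    The vectors $A\Omega$ with $A$ local are a core for $\bH$, and $\bH A\Omega = \sum_x \bk_x A\Omega$. Hence $U\Phi$ is in the domain of $\bH$, with $\bH U\Phi = \sum_x \bk_x U\Phi$. The sum in~\eqref{eq:repair} thus converges absolutely to $\bra U\Phi, \bH U\Phi\ket$.

    \medskip
    {\bf Step 3. Rotating $\Phi$ to $\Omega$.} If $G$ is bounded and self-adjoint, preserves the domain of $\bH$, and has a bounded commutator with $\bH$, then
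    \[
        \bH \re^{\ri G}\Phi = \re^{\ri G}\bH\Phi + \ri \int_0^1 \re^{\ri u G} [\bH,G] \re^{\ri(1-u)G}\Phi \, \rd u .
    \]
    This vector is continuous under bounded strong convergence of $G$ and of $[\bH,G]$. Choose $G$ with range in the span of $\Omega$ and $\Phi$, such that $\re^{\ri G}\Phi = \Omega$. Then $G$ is even and $\bH\re^{\ri G}\Phi = 0$.

    We approximate $G$ three times in the above sense. First, we replace it by $G^g$, defined as in~\eqref{eq:filter} with $\bH$, where $g \in C^\infty_c(\R)$ runs over an approximate identity. Next, we fix $g$. Kaplansky's theorem gives a bounded sequence of even self-adjoint $G_j \in \cA^{(2)}$ converging strongly to $G$. Then $G_j^g \to G^g$, and $[\bH,G_j^g] = \ri G_j^{g'} \to [\bH,G^g]$, strongly and boundedly. Finally, $G_j^g$ is in the domain of the generator, so it is a limit in graph norm of local even self-adjoint elements. We obtain such an element $\widetilde G$ with $\|\bH\re^{\ri\widetilde G}\Phi\| \le \eta$, and we take $U = \re^{\ri \widetilde G}$.
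\end{proof}

\subsection{Comparison of two states}

\begin{proposition} \label{prop:compare}
    Let $(k^n,\omega_n)$ and $(k'^n,\omega_n')$ be sequences in $\cC$, and let $L_n \to \infty$ be integers. Assume the following.
    \begin{enumerate}
        \item For all $r$, $\|\omega_n - \omega_n'\|_{B((0,0),r)} \to 0$ and $\|\omega_n - \omega_n'\|_{B((0,L_n),r)} \to 0$.
        \item $k'^n$ generates the same dynamics as $k^n + v^n$, where $v^n$ is an $\eps_n F$-interaction with $\eps_n \to 0$, and $v^n_x = 0$ for $x$ outside a fixed vertical strip.
        \item The limit $E := \lim_n \sum_{0 \le x_2 < L_n} (\omega_n - \omega_n')(v_x^n)$ exists.
    \end{enumerate}
    Then $E \ge 0$. For every $E' \in (E,\gamma)$, there are $r$ and a subsequence along which
    \begin{equation} \label{eq:compare}
        \big( \omega_n(A) - \omega_n'(A) \big)^2 \le \frac{E'}{\gamma - E'} \big( \Var_{\omega_n}(A) + \Var_{\omega_n'}(A) \big)
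    \end{equation}
    for all local even self-adjoint $A$ supported in $\{ r \le x_2 < L_n - r \}$.
\end{proposition}

\begin{proof}
    Along a subsequence, $(k^n,\omega_n)$ converges in $\cC$, and so does the same pair seen from the point $(0,L_n)$. By (1), $\omega_n'$ has the same two limits as $\omega_n$. Fix $\eta > 0$. Apply Lemma~\ref{lem:repair} to the first limit with the upper half-plane, and to the second with the lower half-plane. Call $U_0$ the first unitary, and $U_1$ the second one, translated to $(0,L_n)$. For any $L_n' \ge L_n$, set
    \[
        V := U_0 U_1 S_\Lambda, \qquad \Lambda := [-L_n',L_n'] \times [0,L_n) .
    \]
    In the representation of $\varphi_n := \omega_n\otimes\omega_n'$, we have by (2)
    \begin{equation} \label{eq:energy}
        \bra V\Omega, \bH V\Omega \ket = \sum_x \varphi_n \big( V^*\bk_x^n V - \bk_x^n \big) + \sum_x \varphi_n \big( V^* (v_x^n)^{[2]} V - (v_x^n)^{[2]} \big).
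    \end{equation}

    Let $d_x$ be the distance from $x$ to $\{(0,0),(0,L_n)\}$. For large $d_x$, the ball $B(x,d_x/4)$ does not meet the supports of $U_0$ and $U_1$. If $|x_1| < d_x/2$, it lies in $\Lambda$ or in its complement. If $|x_1| \ge d_x/2$, then $\varphi_n$ is $O(d_x^{-\infty})$-close to the vacuum on it. As in Step 2 above, the terms of the first sum are therefore $O(d_x^{-\infty})$, uniformly in $n$ and $L_n'$. By dominated convergence, this sum tends to the sum of two expressions~\eqref{eq:repair}, which is at most $2\eta$.

    In the second sum, $x_1$ is bounded, so only the first case occurs for large $d_x$. Its terms equal
    \[
        \1(0 \le x_2 < L_n)\, (\omega_n - \omega_n')(v_x^n) + \eps_n O(d_x^{-\infty}),
    \]
    and it tends to $E$. Set $\zeta := \bra\Omega,V\Omega\ket$. The gap and~\eqref{eq:energy} give
    \[
        0 \le \gamma(1 - |\zeta|^2) \le E + 2\eta + o(1),
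    \]
    uniformly in $L_n'$. Hence $E \ge 0$. Taking $2\eta < E' - E$, we get $1 - |\zeta|^2 \le E'/\gamma$ for large $n$.

    Choose $r$ so that the band $\{r \le x_2 < L_n - r\}$ does not meet the supports of $U_0$ and $U_1$. Given $A$, choose $L_n'$ so that $A \in \cA_\Lambda$. Then $Y := A^{[1]} - A^{[2]}$ anticommutes with $V$. With $m := \varphi_n(Y)$, we get
    \[
        0 = \bra \Omega, (YV + VY)\Omega \ket = 2m\zeta + \bra (Y-m)\Omega, V\Omega \ket + \bra V^*\Omega, (Y-m)\Omega \ket .
    \]
    Since $(Y-m)\Omega \perp \Omega$, this implies $m^2|\zeta|^2 \le (1 - |\zeta|^2) \Var_{\varphi_n}(Y)$, and~\eqref{eq:compare} follows.
\end{proof}

\begin{corollary} \label{cor:finite}
    There is an integer $K = K(F,\gamma,\nu)$ such that at most $K$ distinct states occur in pairs $(k,\omega) \in \cC$ with the same dynamics.
\end{corollary}

\begin{proof}
    Otherwise, for each $n$, some dynamics has $n$ such states. They are even and at mutual distance $2$. So there is a finite box in which any two of them differ by at least $1$ on some even self-adjoint element of norm at most $1$. Choose one row below this box and one above it, both at distance at least $n$. The state space is compact and metrizable. By the pigeonhole principle, we can select two of the $n$ states so that, as $n \to \infty$, assumption (1) holds at these two rows, after a vertical translation. Proposition~\ref{prop:compare} with $v^n = 0$ and $E' = \gamma/4$ gives $1 \le 2/3$, a contradiction.
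\end{proof}

\section{Application to systems cut at an angle} \label{sec:application}

In Sections~\ref{ssec:bulk} and~\ref{ssec:sumrule}, we fix a $\gamma$-gapped ground state $\omega$ of $H(0)$, which connects two short-range entangled states $\omega_\pm$. We write $\omega_\pm \circ \alpha_\pm = \omega_\vac$.

\subsection{Removing the bulk} \label{ssec:bulk}

No rate was assumed for the convergence to $\omega_\pm$. The gap provides one. The use of~\eqref{eq:eigen} to compare two gapped states is related to an argument of Moon and Ogata~\cite{MO}.

\begin{lemma} \label{lem:rate}
    As $s(x) \to \pm\infty$, we have $\|\omega - \omega_\pm\|_{B(x,|s(x)|/8)} = O(|s(x)|^{-\infty})$.
\end{lemma}

\begin{proof}
    We treat the sign $+$. Note that $|s(x) - s(y)| \le 2|x-y|$, and let $s_0$ be such that $h = h_+$ on $[s_0,\infty)$. As a limit of translates of $\omega$, the state $\omega_+$ is $\gamma$-gapped for $H_+$. Set $q_x := \alpha_+(N_x)$, so that $\omega_+(q_x) = 0$. By locality and~\eqref{eq:vac}, there is a decay function $F_1$ with
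    \begin{equation} \label{eq:up}
        \|\omega - \omega_+\|_{B(x,r)} \le 2 \Big( \sum_{y \in B(x,2r)} \omega(q_y) \Big)^{1/2} + F_1(r).
    \end{equation}
    Conversely, after increasing $F_1$, we claim that for $s(x) \ge s_0 + 2r$,
    \begin{equation} \label{eq:down}
        \|\omega - \omega_+\|_{B(x,r)} \le 1 \quad \Longrightarrow \quad \omega(q_x) \le 8F_1(r).
    \end{equation}
    Indeed, the elements $q_x^f$ computed with $H(0)$ and with $H_+$ both lie within $F_1(r)$ of a single self-adjoint $Q \in \cA_{B(x,r)}$. Set $a := \omega(q_x)$. By~\eqref{eq:eigen}, $\omega((Q-a)^2)$ and $\omega_+(Q^2)$ are at most $F_1(r)^2$. If $a > 8F_1(r)$, then by Chebyshev's inequality the projection $\1(Q \ge a/2)$ has expectation at least $15/16$ in $\omega$ and at most $1/16$ in $\omega_+$. So $\|\omega - \omega_+\|_{B(x,r)} > 1$, which proves~\eqref{eq:down}.

    Fix $r_1$ so that $2(8r+1)(8F_1(r))^{1/2} + F_1(2r) \le 1$ for all $r \ge r_1$. Call $(u,r)$ good if $u \ge s_0 + 2r$ and $\|\omega - \omega_+\|_{B(x,r)} \le 1$ whenever $s(x) \ge u$. Some pair $(u_1,r_1)$ is good, since $\omega$ connects $\omega_-$ to $\omega_+$. If $(u,r)$ is good and $r \ge r_1$, then $(u + 8r, 2r)$ is good, by~\eqref{eq:down} and~\eqref{eq:up}. Iterating, we get $\omega(q_x) \le 8F_1(2^j r_1)$ for $s(x) \ge u_1 + 2^{j+3}r_1$. So $\omega(q_x) = O(s(x)^{-\infty})$, and~\eqref{eq:up} concludes.
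\end{proof}

Let $X$ be the closure of $\{ (s(z), \omega\circ\tau_z),\ z \in \Z^2 \}$ in the product of $\R$ with the state space. If $(t,\psi) \in X$, then $\psi$ is a $\gamma$-gapped ground state of $H(t)$, and
\begin{equation} \label{eq:rate_hull}
    \|\psi - \omega_\pm\|_{B(x,|s(x)+t|/9)} = O(|s(x)+t|^{-\infty}) \quad \text{as } s(x) + t \to \pm\infty,
\end{equation}
uniformly on $X$.

Define an automorphism $\alpha$ by using the interaction and the on-site maps of $\alpha_+$ at the sites with $s(x) \ge 0$, and those of $\alpha_-$ at the other sites. For $(t,\psi) \in X$ with $|t| \le 2$, locality and~\eqref{eq:rate_hull} give $\psi(\alpha(N_x)) = O(|s(x)|^{-\infty})$. Let $h_x$ be the terms of $H(t)$, and relabel the lattice by the bi-Lipschitz bijection $x \mapsto (\lfloor s(x) \rfloor, x_2)$, which preserves the rows. Then
\begin{equation} \label{eq:embedding}
    \Big( \big( \alpha^{-1}(h_x^f) - \psi(h_x) \big)_x, \ \psi\circ\alpha \Big) \in \cC,
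\end{equation}
for a decay function $F$ independent of $(t,\psi)$. By Corollary~\ref{cor:finite}, and using horizontal translations for the other values of $t$,
\begin{equation} \label{eq:fibers}
    \# \{ \psi, \ (t,\psi) \in X \} \le K \quad \text{for all } t \in \R .
\end{equation}

\subsection{A sum rule for irrational angles} \label{ssec:sumrule}

The lattice acts on $X$ by $T_z(t,\psi) := (t + s(z), \psi\circ\tau_z)$. The quotient of $X$ by the horizontal translations is compact and metrizable, and $T_{(0,1)}$ induces a homeomorphism $T$ of it. We fix a $T$-ergodic probability measure $\PP$ on this quotient. For a continuous compactly supported $g : \R \to \cA$, the function
\[
    \widehat g(t,\psi) := \sum_{x_2 = 0} \psi\big( \tau_x g(s(x)+t) \big)
\]
is continuous on the quotient. We denote by $\bra g \ket := \int \widehat g \, \rd\PP$ its mean, which is an expectation per row.

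For a real $\phi \in C^\infty_c(\R)$, we set
\[
    g_\phi(s) := \big[ Q_\phi(s), [h(s), Q_\phi(s)] \big], \qquad Q_\phi(s) := \sum_{y \in B_0} \phi(s + s(y)) N_y .
\]
Since $h(s)$ commutes with $N_{B_0}$, we may subtract $\phi(s)N_{B_0}$ from $Q_\phi(s)$. Also, $g_\phi(s)$ is self-adjoint and annihilates the vacuum of $B_0$. Therefore
\begin{equation} \label{eq:gphi}
    g_\phi(s) \le C_0 \|\phi'\|_\infty^2 N_{B_0},
\end{equation}
where $C_0$ depends only on $\nu$, $r_0$ and $\sup_s\|h(s)\|$.

\begin{proposition} \label{prop:sumrule}
    We have $\bra h'' \ket \ge 0$ and, for all real $\phi \in C^\infty_c(\R)$,
    \begin{equation} \label{eq:sumrule}
        \gamma^2 \bra \phi' N_0 \ket^2 \le \bra h'' \ket \, \bra g_\phi \ket .
    \end{equation}
\end{proposition}

For a fluid in a parabolic well, and $\phi(s) = s$, the analogous bound is the frequency of the Kohn mode, in which the fluid oscillates rigidly~\cite{BJH}. The proposition says that at an irrational angle the lattice adds nothing to the restoring force $\bra h'' \ket$ of the walls.

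\begin{proof}
    Fix $\delta > 0$ with $K^4\delta|\bra h''\ket| < \gamma$. By Dirichlet's theorem, there is a sequence of vectors $z = (p,q) \in \Z^2$, with $q \to \infty$, for which $\eps := s(z)$ satisfies $0 < |\eps| \le 1/q$. We set $L := \lfloor \delta/\eps^2 \rfloor$, so that $q = O(\sqrt L)$. All limits below are taken along this sequence. We write
    \[
        M_u(g) := \sum_{0 \le x_2 < L} \tau_x g(s(x) + u).
    \]

    {\bf Step 1. Choosing two translates.} For $\xi \in X$ and $0 \le i \le K^2$, let $(t_i,\psi_i) := T_{iz}\xi$. Then
    \[
        \psi_i\big( M_{t_i}(g) \big) = \sum_{y = iq}^{iq + L - 1} \widehat g(T^y\xi).
    \]
    For $i < j$, the difference of two such sums is also the difference of two ergodic sums of length $(j-i)q$. By the mean ergodic theorem and the invariance of $\PP$, the relations
    \begin{equation} \label{eq:ergodic}
        \psi_i\big( M_{t_i}(g) \big) = L\bra g\ket + o(L), \qquad
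        \psi_j\big( M_{t_j}(g) \big) - \psi_i\big( M_{t_i}(g) \big) = o(q)
    \end{equation}
    hold with errors measured in $L^1(\PP)$. So we can choose $\xi$, depending on $z$ and with $t_0 \in [0,1]$, such that~\eqref{eq:ergodic} holds for all $i,j \le K^2$ and all $g \in \{h', h'', \phi N_0, \phi' N_0, g_\phi\}$.

    Let $z_L$ be the site of the row $x_2 = L$ with $0 \le s(z_L) < 1$. Along a subsequence, all the points $(t_i,\psi_i)$ and $T_{z_L}(t_i,\psi_i)$ converge in $X$. Since $t_i - t_0 \to 0$, Eqn.~\eqref{eq:fibers} leaves at most $K^2$ possibilities for the pair of limits, and there are $K^2 + 1$ indices. Hence there are fixed $i < j$ such that
    \begin{equation} \label{eq:match}
        \|\psi_i - \psi_j\|_{B(0,r)} \to 0, \qquad \|\psi_i - \psi_j\|_{B(z_L,r)} \to 0 \qquad \text{for all } r.
    \end{equation}
    We set $e := t_j - t_i = (j-i)\eps$. Then $eq = O(1)$ and $e^2L \to \delta' := (j-i)^2\delta \in (0,K^4\delta]$.

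    \medskip
    {\bf Step 2. The energy of the exchange.} The terms
    \[
        v_x := \tau_x\big( h(s(x)+t_j) - h(s(x)+t_i) \big)
    \]
    of $H(t_j) - H(t_i)$ are $O(e)$, and they vanish outside a fixed strip around the cut. We expand them once at $t_i$ and once at $t_j$. In norm,
    \begin{align*}
        \sum_{0 \le x_2 < L} v_x & = e M_{t_i}(h') + \tfrac12 e^2 M_{t_i}(h'') + o(1) \\
        & = e M_{t_j}(h') - \tfrac12 e^2 M_{t_j}(h'') + o(1).
    \end{align*}
    We evaluate the first line in $\psi_i$, the second in $\psi_j$, and subtract. By~\eqref{eq:ergodic}, the first order terms contribute $e \cdot o(q) = o(1)$, and
    \begin{equation} \label{eq:E}
        \sum_{0 \le x_2 < L} (\psi_i - \psi_j)(v_x) \to E := \delta' \bra h'' \ket < \gamma .
    \end{equation}

    \medskip
    {\bf Step 3. An observable which separates the two states.} Let
    \[
        A := M_{t_i}(\phi N_0) = M_{t_j}(\phi N_0) - e M_{t_j}(\phi' N_0) + O(1).
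    \]
    Both $q$ and $eL$ are $O(\sqrt L)$, so~\eqref{eq:ergodic} gives $\psi_i(A) - \psi_j(A) = eL\bra\phi' N_0\ket + o(\sqrt L)$. Thus
    \begin{equation} \label{eq:mean}
        L^{-1}\big( \psi_i(A) - \psi_j(A) \big)^2 \to \delta' \bra \phi' N_0 \ket^2 .
    \end{equation}
    Next, $[A,[H(t_i),A]] = M_{t_i}(g_\phi) + O(1)$, where the error comes from the rows near $0$ and $L$. Replacing $t_i$ by $t_j$ in $H(t_i)$ and in $M_{t_i}(g_\phi)$ changes each side by $O(eL) = o(L)$. By~\eqref{eq:variance} and~\eqref{eq:ergodic},
    \begin{equation} \label{eq:var}
        \limsup L^{-1} \big( \Var_{\psi_i}(A) + \Var_{\psi_j}(A) \big) \le \gamma^{-1} \bra g_\phi \ket .
    \end{equation}

    \medskip
    {\bf Step 4. Conclusion.} We apply Proposition~\ref{prop:compare} to the two pairs~\eqref{eq:embedding} associated with $(t_i,\psi_i)$ and $(t_j,\psi_j)$, with the perturbation $\alpha^{-1}(v_x)$. Its assumptions follow from~\eqref{eq:match}, \eqref{eq:E} and the locality of $\alpha$. We first obtain $E \ge 0$, that is $\bra h''\ket \ge 0$.

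    Fix $E' \in (E,\gamma)$, and the corresponding $r$. The element $\alpha^{-1}(A)$ is a sum of uniformly localized terms, with a bounded number of them in each row $0 \le x_2 < L$. It is therefore within $O(1)$ of a local even self-adjoint element supported in $\{r \le x_2 < L - r\}$. This replacement changes means and standard deviations by $O(1)$, so it does not affect~\eqref{eq:mean} and~\eqref{eq:var}. We insert these in~\eqref{eq:compare}, let $E'$ decrease to $E$, and divide by $\delta'$:
    \[
        \bra \phi' N_0 \ket^2 \le \frac{\bra h''\ket \bra g_\phi \ket}{\gamma\big( \gamma - K^4\delta\bra h''\ket \big)} .
    \]
    It remains to let $\delta \to 0$.
\end{proof}

\subsection{The spectrum of the half-plane}

\begin{proof}[Proof of Theorem~\ref{th:main}]
    Assume that $0 \notin \sigma_\ess(H_\omega)$. By Lemma~\ref{lem:reduction}, $H(0)$ has a $\gamma$-gapped ground state connecting $\omega_-$ to $\omega_+$, for some $\gamma > 0$. We apply Proposition~\ref{prop:sumrule} to this state, with $\phi_R(s) := \phi(s/R)$, where $\phi \in C^\infty_c(\R)$ and $\phi(0) = 1$. By~\eqref{eq:rate_hull} and the convergence of Riemann sums,
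    \[
        \bra \phi_R' N_0 \ket \xrightarrow[R \to \infty]{} \rho_- \int_{-\infty}^0 \phi' + \rho_+ \int_0^\infty \phi' = \rho_- - \rho_+ .
    \]
    The function $g_{\phi_R}$ is supported in an interval of length $O(R)$, so~\eqref{eq:gphi} gives $\bra g_{\phi_R}\ket \le C/R$. Then~\eqref{eq:sumrule} forces $\rho_- = \rho_+$, a contradiction. Under the weaker assumption of Remark~\ref{rem:chern}, we apply the same argument to the product of the gapped state with its complex conjugate. This product is $\gamma$-gapped for $h^{[1]} + \overline{h}^{[2]}$, and its densities are $2\rho_\pm$.

    For the second statement, choose $t'$ such that no pure ground state of $H(t')$ has $0$ as an isolated eigenvalue of infinite multiplicity. Let $\psi$ be given by Lemma~\ref{lem:semigroup}. It connects $\omega_-$ to $\omega_+$, since these are the only ground states of $H_\pm$. By the first part, $0 \in \sigma_\ess(H_\psi)$, so $\sigma(H_\psi)$ contains arbitrarily small positive numbers. This set is closed, and closed under addition. It is thus $[0,\infty)$, and it is contained in $\sigma(H_\omega)$.
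\end{proof}

\subsection{Ribbons}

\begin{proof}[Proof of Theorem~\ref{th:ribbon}]
    In this proof, $c, C > 0$ depend only on $h_\bulk$ and $w$. After adding a constant, we may assume that $h_\bulk$ annihilates the vacuum. We use twice the following remark: if $Y \in \cA_Z$ conserves the number of particles and annihilates the vacuum, then $|\psi(Y)| \le \|Y\| \psi(N_Z)$ for every state $\psi$.

    \medskip
    {\bf Step 1. The exterior is empty.} Let $\psi$ be a ground state of $H_\pm = H_\bulk + w_\infty\sum_x N_x$, and let $a$ be the annihilation operator of one mode. The remark applies to $Y = a^*[H_\bulk,a]$, so
    \[
        0 \le \psi\big( a^*[H_\pm,a] \big) \le - w_\infty \psi(a^*a) + C_1 \sup_y \psi(N_y),
    \]
    where $C_1$ depends only on $h_\bulk$. If $w_\infty > \nu C_1$, it follows that $\psi = \omega_\vac$. Hence every ground state of the ribbon connects $\omega_\vac$ to $\omega_\vac$.

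    \medskip
    {\bf Step 2. A gapped ribbon has few particles.} Let $0 < \gamma < \inf\sigma_\ess(H_\omega)$. Lemma~\ref{lem:reduction} provides a $\gamma$-gapped state, to which Section~\ref{ssec:sumrule} applies. By~\eqref{eq:rate_hull}, the mean number of particles per row
    \[
        n := \int \sum_{x_2 = 0} \psi(N_x) \, \rd\PP
    \]
    is finite. Take $\phi_R(s) := R\phi(s/R)$, with $|\phi'| \le 1$ and $\phi(s) = s$ near $0$. Then $\bra\phi_R' N_0\ket \to n$ as $R \to \infty$, and $\bra g_{\phi_R}\ket \le Cn$ by~\eqref{eq:gphi}. Moreover, $h''$ is bounded and supported in two intervals of fixed length, so $\bra h''\ket \le C$. Eqn.~\eqref{eq:sumrule} gives $\gamma^2 n \le C$.

    \medskip
    {\bf Step 3. A wide ribbon has many particles.} Since the vacuum is not a ground state of $H_\bulk$, some vector with a definite number of particles, all in a finite box, has negative energy. Let $(t,\psi) \in X$, let $\Lambda := \{0 \le s(x)+t \le W,\ 0 \le x_2 < L\}$, and let $H_\Lambda$ be the sum of the terms of $H_\bulk$ supported in $\Lambda$. Well separated translates of the previous vector form a unit vector $u$ in the Fock space of $\Lambda$, with
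    \[
        \bra u, H_\Lambda u\ket \le -cWL + C(W+L).
    \]
    Let $(u_l)$ be the occupation number basis of this space, and $A_l := |u\ket\bra u_l| \in \cA_\Lambda$. The map $Y \mapsto \sum_l A_l^* Y A_l$ is a contraction, and $O(W+L)$ terms cross the boundary of $\Lambda$. So
    \[
        0 \le \sum_l \psi\big( A_l^*[H(t),A_l] \big) \le \bra u,H_\Lambda u\ket - \psi(H_\Lambda) + C(W+L).
    \]
    By the remark, $-\psi(H_\Lambda) \le C\psi(N_\Lambda)$. Hence $\psi(N_\Lambda) \ge cWL - C(W+L)$. We average with $\PP$ and let $L \to \infty$, which gives $n \ge cW - C$.

    Together with Step 2, this proves $\gamma \le CW^{-1/2}$ for $W \ge W_0$, hence the first statement. If the ribbon is not infinitely degenerate, choose $t'$ and $\psi$ as in the proof of Theorem~\ref{th:main}. The first statement shows that $\sigma(H_\psi)$ meets $(0,CW^{-1/2}]$. All the multiples of such a point belong to $\sigma(H_\omega)$.
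\end{proof}

\appendix

\section{The entanglement bound} \label{app:area}

We prove Lemma~\ref{lem:purity}. We shall use the following consequence of the min-max principle.

\begin{itemize}
    \item[$(*)$] Let $H \ge g(1 - |\xi\ket\bra\xi|)$, with $\|\xi\| = 1$ and $g > 0$. Let $H'$ be a self-adjoint compression of $H + R$ to a closed subspace. If $\|R\|$ and $\inf\sigma(H')$ are at most $10^{-3}g$, then $H'$ has a simple ground state $\xi'$, with a gap at least $g/2$, and $\|\xi - \xi'\| \le 1/10$ for a suitable phase.
\end{itemize}
Indeed, the second min-max value of $H'$ is at least $(1 - 10^{-3})g$, and $1 - |\bra\xi,\xi'\ket|^2 \le 2 \cdot 10^{-3}$.

The next lemma is essentially due to Arad, Kitaev, Landau and Vazirani~\cite{AKLV}. We recall their argument, with a simpler truncation, since one of our two end spaces is infinite dimensional.

\begin{lemma}[after~\cite{AKLV}] \label{lem:AKLV}
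    Let $H = H_{\rm l} + H_{\rm r} + \sum_{i=0}^p v_i$ act on $\cH_0 \otimes \cdots \otimes \cH_{p+1}$, where $\dim\cH_i \le d$ for $1 \le i \le p$, and $p,d \ge 2$. Here $H_{\rm l}$ and $H_{\rm r}$ are self-adjoint and bounded below on $\cH_0$ and $\cH_{p+1}$, and $v_i$ is self-adjoint on $\cH_i\otimes\cH_{i+1}$, with $\|v_i\| \le J$. Assume that $H$ has a simple ground state $\xi$ with a gap at least $g \in (0,J]$. There is a universal $C$ such that, if $\sqrt p \ge C(J/g)\log(pd)$, then $\xi$ lies within $1/5$ of a vector of Schmidt rank at most $(pd)^{Cp}$ between $\cH_0$ and the other factors.
\end{lemma}

\begin{proof}
    We may assume $\inf\sigma(H_{\rm l}) = \inf\sigma(H_{\rm r}) = 0$. The ground state energy satisfies $|E_0| \le (p+1)J$, so $\|(H_{\rm l} + H_{\rm r})\xi\| \le 2(p+1)J$. Set $Q := \1(H_{\rm l} \le \lambda)\1(H_{\rm r} \le \lambda)$, with $\lambda := 10^4(p+1)J^2/g$. Then $\|(1-Q)\xi\| \le 2(p+1)J/\lambda$, and
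    \[
        \bra Q\xi, (H - E_0)Q\xi \ket = - \bra Q\xi, (v_0 + v_p)(1-Q)\xi \ket \le 4 \cdot 10^{-4} g .
    \]
    By $(*)$, the compression $H'$ of $H$ to the range of $Q$ has a ground state $\xi'$ within $1/10$ of $\xi$, with a gap at least $g/2$. Its spectrum has diameter $O(pJ^2/g)$. A rescaled Chebyshev polynomial of degree $m := p^2$ in $H'$ is therefore an operator $\Gamma$ which fixes $\xi'$, and has norm at most $\Delta := 2\exp(-cp^{3/2}g/J)$ on its orthogonal complement.

    We bound the operator Schmidt rank of $\Gamma$. Write $H' = \sum_{i=0}^p u_i$, with $u_i$ acting on the factors $i$ and $i+1$. Each $u_i$ has Schmidt rank at most $d^2$. Expand $(\sum_i z_iu_i)^l = \sum_{|a| = l} z^a\Gamma_a$, in commuting variables $z_i$. Then $\Gamma$ is a linear combination of at most $(m+1)^{p+1}$ operators $\Gamma_a$ with $|a| \le m$. For each $a$, there is $i$ with $a_i \le p$. Average the variables $z_j$, $j \neq i$, over the $(m+1)$-th roots of unity. This expresses $\Gamma_a$ as a linear combination of $(m+1)^p$ operators, each of which is the coefficient of $z_i^{a_i}$ in some $(A + B + z_iu_i)^l$. Here $A$ acts on the factors up to $i$, and $B$ on the others. Such a coefficient is a linear combination of at most $(m+1)^{2p+2}$ words
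    \[
        A^{j_0}B^{l_0} u_i A^{j_1}B^{l_1} u_i \cdots u_i A^{j_{a_i}}B^{l_{a_i}} .
    \]
    Each word has Schmidt rank at most $d^{2p}$ across the bond $(i,i+1)$, hence at most $d^{4p}$ across the bond $(0,1)$. So $\Gamma$ has Schmidt rank at most $\mathcal R := (m+1)^{4p+3}d^{4p}$ across that bond. If $C$ is large enough, $\mathcal R \le (pd)^{Cp}$ and $\mathcal R\Delta^2 \le 1/200$.

    Let $\chi$ be a unit product vector maximizing $\mu := \bra\xi',\chi\ket > 0$. The vector $\Gamma\chi$ has Schmidt rank at most $\mathcal R$, so
    \[
        \mu = \bra\xi',\Gamma\chi\ket \le \mu \sqrt{\mathcal R}\, \|\Gamma\chi\| \le \mu\sqrt{\mathcal R(\mu^2 + \Delta^2)} .
    \]
    Hence $\mu^2 \ge 1/(2\mathcal R)$, and $\|\mu^{-1}\Gamma\chi - \xi'\| \le \Delta/\mu \le 1/10$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:purity}]
    We surround $\Lambda_0 := [-L,L]\times[0,L]$ with shells, and we freeze in the vacuum the sites of these shells which are far from the line $x_1 = 0$. Let $D$ be a large integer, $p := D^9$, $I := p+2$ and $L \ge D$. All estimates below are uniform in $L$.

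    \medskip
    {\bf Step 1. The shells.} Set $\ell(x) := D + |x_1|/(2I)$ and
    \[
        \Lambda_i := \{ x \in \Z^2, \ \dist(x,\Lambda_0) \le i\,\ell(x) \}, \qquad 0 \le i \le I.
    \]
    These sets are finite. The {\em layers} are $\Lambda_0$, the $I$ shells $\Lambda_i\setminus\Lambda_{i-1}$, and the complement of $\Lambda_I$. The collar $\cK := \Lambda_I\setminus\Lambda_0$ has at most $4I\ell(x)$ sites in the column of $x$. Each shell has $O(D^2)$ sites with $|x_1| \le D$. If $y \in \Lambda_i$ and $y' \notin \Lambda_{i+1}$, with $i < I$, then
    \[
        |y - y'| > (i+1)\ell(y') - i\ell(y) \ge \ell(y) - \tfrac12|y-y'|, \quad \text{so} \quad |y-y'| > \tfrac23\ell(y).
    \]

    Write $k_x = \sum_{r \ge 0} k_{x,r}$, with $k_{x,r} \in \cA_{B(x,r)}$ even, self-adjoint, and of norm $O(r^{-\infty})$. Call a term {\em long} if $B(x,r)$ contains a site $z \in \cK$ with $r \ge \ell(z)/4$. Suppose that $B(x,r)$ meets $\Lambda_i$ and the complement of $\Lambda_{i+1}$. Then it contains neighbours $y \in \Lambda_i$ and $z \notin \Lambda_i$. By the last inequality, $z \in \cK$ and $2r > \frac23\ell(y) \ge \frac12\ell(z)$, so the term is long. Thus each of the other terms is supported in at most two consecutive layers. The sum $R$ of the long terms satisfies, for every $m \ge 3$,
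    \[
        \|R\| \le C_m \sum_{z \in \cK} \ell(z)^{-m} \le C_m' I^2 D^{2-m}.
    \]
    Hence $\|R\| = O(D^{-\infty})$.

    \medskip
    {\bf Step 2. Freezing.} Let $Y := \{x \in \cK,\ |x_1| > D\}$, and let $\Pi_Z$ denote the projection on the vacuum of a finite set $Z$. By~\eqref{eq:class},
    \[
        \|(1 - \Pi_Y)\Omega\|^2 \le \omega(N_Y) = O(D^{-\infty}).
    \]
    For $x \in \Z^2$, set $r_x := \max(\dist(x,Y) - 1, |x_1|/2)$ and $B := B(x,r_x)$. We approximate $k_x$ by an even element of $\cA_B$, which commutes with $\Pi_{Y\setminus B}$. Since $k_x\Omega = 0$,
    \[
        \|k_x\Pi_Y\Omega\| \le C\|(1 - \Pi_{Y\cap B})\Omega\| + O(r_x^{-\infty}) = O(r_x^{-\infty}),
    \]
    because either $Y \cap B$ is empty, or $|y_1| \ge r_x$ for all $y \in B$. If $z$ is a point of $Y$ nearest to $x$, then $r_x + 1 \ge (|x-z| + |z_1|)/6$. Summing over $x$ and over $z \in Y$, we get
    \[
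        \|H_\omega\Pi_Y\Omega\| \le \sum_x \|k_x\Pi_Y\Omega\| = O(D^{-\infty}).
    \]
    So, for large $D$, $(*)$ applies to the compression $H'$ of $H_\omega - R$ to the range of $\Pi_Y$. Its ground state lies within $1/10$ of $\Omega$, and its gap is at least $\gamma/2$.

    \medskip
    {\bf Step 3. Reduction to a chain.} The $\cA_{\Lambda_i}$ are nested full matrix algebras. They define a factorization $\cH = \cF_0\otimes\cdots\otimes\cF_{I+1}$, with one factor per layer, in which $\cA_{\Lambda_i}$ is the algebra of $\cF_0\otimes\cdots\otimes\cF_i$. An even element supported in consecutive layers acts only on the corresponding factors. In particular, $\Pi_Y$ is a product of projections $\Pi_i$ acting on $\cF_i$, for $1 \le i \le I$, with ranks at most $d := \re^{CD^2}$. Set
    \begin{gather*}
        \cH_0 := \cF_0\otimes\Pi_1\cF_1, \qquad \cH_{p+1} := \Pi_I\cF_I\otimes\cF_{I+1}, \\
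        \cH_i := \Pi_{i+1}\cF_{i+1} \quad \text{for } 1 \le i \le p .
    \end{gather*}
    The terms $k_{x,r}$ which meet $\Lambda_I$ have a bounded sum. After subtracting it from $H_\omega$, we are left with an operator which is bounded below and commutes with $\cA_{\Lambda_I}$, so acts on $\cF_{I+1}$.

    Consider now the compressions of the terms which meet $\Lambda_I$ and are not long. Those which meet $\Lambda_0$ act on $\cH_0$. Those which meet the complement of $\Lambda_I$ act on $\cH_{p+1}$. Those contained in $Y$ become constants. Each remaining term lies in two consecutive shells and contains one of their $O(D^2)$ unfrozen sites, and the terms containing a given site have bounded total norm. So $H'$ has the form required in Lemma~\ref{lem:AKLV}, with $J = CD^2$ and $g = \gamma/2$.

    Since $\sqrt p = D^{9/2}$ while $(J/g)\log(pd) = O(D^4)$, that lemma applies once $D$ is large. We fix such a $D$. Moving the cut across $\Pi_1\cF_1$ multiplies the Schmidt rank by at most $d$. So $\Omega$ lies within $1/2$ of a vector whose Schmidt rank between $\cF_0$ and the other factors is at most some $M$ independent of $L$. The $M$ largest eigenvalues of $\varrho_L$ then have sum at least $3/4$, and $\Tr\varrho_L^2 \ge 9/(16M)$.
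\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} P.~Amenoagbadji, M.~I.~Weinstein, {\em Continuum honeycomb Schrödinger operators with incommensurate line defects}, arXiv:2604.16712.

\bibitem{AKLV} I.~Arad, A.~Kitaev, Z.~Landau, U.~Vazirani, {\em An area law and sub-exponential algorithm for 1D systems}, arXiv:1301.1162.

\bibitem{BBDF} S.~Bachmann, A.~Bols, W.~De~Roeck, M.~Fraas, {\em A many-body index for quantum charge transport}, Commun. Math. Phys. 375 (2020).

\bibitem{BR} O.~Bratteli, D.~W.~Robinson, {\em Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.

\bibitem{BJH} L.~Brey, N.~F.~Johnson, B.~I.~Halperin, {\em Optical and magneto-optical absorption in parabolic quantum wells}, Phys. Rev. B 40 (1989).

\bibitem{DS} W.~De~Roeck, M.~Salmhofer, {\em Persistence of exponential decay and spectral gaps for interacting fermions}, Commun. Math. Phys. 365 (2019).

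\bibitem{EHPG} D.~V.~Else, S.-J.~Huang, A.~Prem, A.~Gromov, {\em Quantum many-body topology of quasicrystals}, Phys. Rev. X 11 (2021).

\bibitem{GGV} C.~Gómez Araya, D.~Gontier, H.~Van Den Bosch, {\em Edge states for tight-binding operators with soft walls}, arXiv:2403.02462.

\bibitem{Gontier} D.~Gontier, {\em Spectral properties of periodic systems cut at an angle}, C. R. Math. 359 (2021).

\bibitem{Hastings04} M.~B.~Hastings, {\em Lieb--Schultz--Mattis in higher dimensions}, Phys. Rev. B 69 (2004).

\bibitem{Hastings07} M.~B.~Hastings, {\em An area law for one-dimensional quantum systems}, J. Stat. Mech. (2007), P08024.

\bibitem{HK} R.~Hempel, M.~Kohlmann, {\em Spectral properties of grain boundaries at small angles of rotation}, J. Spectr. Theory 1 (2011).

\bibitem{Kitaev} A.~Kitaev, {\em Anyons in an exactly solved model and beyond}, Ann. Phys. 321 (2006).

\bibitem{LSM} E.~Lieb, T.~Schultz, D.~Mattis, {\em Two soluble models of an antiferromagnetic chain}, Ann. Phys. 16 (1961).

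\bibitem{Matsui} T.~Matsui, {\em Boundedness of entanglement entropy and split property of quantum spin chains}, Rev. Math. Phys. 25 (2013), arXiv:1109.5778.

\bibitem{MO} A.~Moon, Y.~Ogata, {\em Automorphic equivalence within gapped phases in the bulk}, J. Funct. Anal. 278 (2020).

\bibitem{NSY} B.~Nachtergaele, R.~Sims, A.~Young, {\em Lieb--Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems}, Contemp. Math. 717 (2018).

\bibitem{NSY2} B.~Nachtergaele, R.~Sims, A.~Young, {\em Quasi-locality bounds for quantum lattice systems. I}, J. Math. Phys. 60 (2019).

\bibitem{Tasaki} H.~Tasaki, {\em The Lieb--Schultz--Mattis theorem: a topological point of view}, arXiv:2202.06243.

\bibitem{Thouless} D.~J.~Thouless, {\em Quantization of particle transport}, Phys. Rev. B 27 (1983).

\end{thebibliography}

\end{document}
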